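\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\title{The Narkiewicz Constants of Large Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbb{Z}}
\def\Nk{\mathsf{N}}
\def\z{\mathsf{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
The Narkiewicz constant $\Nk_k(G)$ of a finite abelian group $G$ is the greatest length of a zero-sum sequence of nonzero elements with at most $k$ factorizations into minimal zero-sum sequences. The problem of evaluating it goes back to 1979. For the cyclic group $C_n$, it is known that $\Nk_k(C_n)=n$ for $k$ up to a bound of order $\sqrt n$. We determine $\Nk_k(C_n)$ exactly for all $k\le\lambda^n$, where $\lambda$ is any constant and $n$ is large in terms of $\lambda$. In particular, for large $n$ we have $\Nk_k(C_n)=n$ if and only if $k\le n-2$. The proof rests on a structure theorem for long sequences with few factorizations.
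\end{abstract}

\section{Introduction}

Let $G$ be an additive finite abelian group, and let $C_n=\Z/n\Z$. All sequences in this paper are \textit{indexed}. A \textit{subsequence} of $S=g_1\cdots g_\ell$ is given by a subset of $\{1,\dots,\ell\}$, and different subsets give different subsequences even if their terms agree. We write $|S|=\ell$ for the \textit{length} of $S$, $\sigma(S)$ for its sum, and $g^m$ for $m$ terms equal to $g$.

We call $S$ \textit{zero-sum} if $\sigma(S)=0$, and \textit{zero-sum free} if none of its nonempty subsequences is zero-sum. A \textit{block} is a zero-sum sequence whose terms are all nonzero. An \textit{atom} is a nonempty block with no proper nonempty zero-sum subsequence. Among any $n$ consecutive terms of a sequence over $C_n$, some nonempty run of consecutive terms has sum zero. Hence every atom over $C_n$ has length between $2$ and $n$.

A \textit{factorization} of a block $S$ is an unordered partition of $S$ into atoms, and $\z(S)$ denotes the number of factorizations. For $k\ge1$, the $k$th \textit{Narkiewicz constant} of $G$ is
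$$\Nk_k(G)=\max\{|S| : S\text{ is a block over }G\text{ with }\z(S)\le k\}.$$

These constants were introduced by Narkiewicz \cite{N}, and they have the following arithmetic meaning. Let $K$ be a number field with nontrivial class group $G$. Let $F_k(x)$ count the non-associated integers of $K$ that have norm at most $x$ in absolute value and at most $k$ factorizations into irreducibles. Then
$$F_k(x)\asymp x(\log x)^{-1+1/|G|}(\log\log x)^{\Nk_k(G)};$$
see \cite[Chapter 9]{GH}. To know the order of magnitude of $F_k$, one must therefore solve the following problem.

\begin{prob}[Narkiewicz]
\label{prob:main}
Evaluate $\Nk_k(G)$.
\end{prob}

In this paper we solve Problem~\ref{prob:main} for large cyclic groups, for all $k$ that are at most exponential in the order of the group.

\section{Previous Results}

Most work on Problem~\ref{prob:main} concerns $k=1$. Narkiewicz and \'Sliwa \cite{NS} conjectured that $\Nk_1(G)$ is the sum of the invariant factors of $G$. Gao, Peng and Zhong \cite{GPZ} proved this for groups of rank two, and Wang \cite{W} recently found counterexamples in every rank at least five.

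Much less is known for larger $k$. For cyclic groups, the strongest result of which we are aware is the following.

\begin{thm}[See \cite{N, NS, Gao} and {\cite[Section 6.2]{GH}}]
\label{thm:old}
We have $\Nk_1(C_n)=n$ for all $n\ge2$. There is an absolute constant $c>0$ such that $\Nk_k(C_n)=n$ whenever $1\le k\le c\sqrt n$.
\end{thm}

Theorem~\ref{thm:old} does not locate the first $k$ at which $\Nk_k(C_n)$ exceeds $n$, nor does it describe what happens afterwards. We do not use it. The only result from zero-sum theory that we quote in our proofs is due to Bovey, Erd\H os and Niven.

\begin{thm}[See \cite{BEN}]
\label{thm:ben}
In a zero-sum free sequence over $C_n$ of length $d\ge(n+1)/2$, some element occurs at least $2d-n+1$ times.
\end{thm}

\section{Summary of Main Results}

The answer is governed by four families of blocks.

\begin{defn}
\label{defn:mu}
Let $n\ge5$ and $\ell>n$. Write $\ell=an+j$ with $a\ge1$ and $1\le j\le n$, and put $h=\lfloor j/2\rfloor$. Each row of the following table that applies to $j$ lists a block of length $\ell$ over $C_n$ and a number.
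$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|l}
 & \text{condition} & \text{block} & \text{number}\\ \hline
\text{(i)} & j\ge2 & 1^{an+j-1}\cdot(1-j) & (an+j-1)!/(j-1)!\\
\text{(ii)} & j\text{ even} & 1^{an+h}\cdot(-1)^h & (an+h)!\\
\text{(iii)} & j\ge3\text{ odd} & 1^{an+h+1}\cdot(-1)^{h-1}\cdot(-2) & (an+h+1)!/2\\
\text{(iv)} & j\text{ odd} & 1^{an+h-1}\cdot(-1)^{h+1}\cdot2 & (an+h-1)!\left(an(n-1)+\binom{h+1}{2}\right)
\end{array}
$$
Let $M_n(\ell)$ be the least of the numbers in the applicable rows, and set
$$\mu_n(\ell)=\frac{M_n(\ell)}{n!^{\,a}\,a!}.$$
We also set $\mu_n(n)=1$.
\end{defn}

Our main theorem identifies $\mu_n(\ell)$ as the least possible number of factorizations, and evaluates the Narkiewicz constants as a consequence.

\begin{thm}
\label{thm:main}
Let $A\ge1$ and $\lambda>1$. The following hold for all $n$ that are sufficiently large in terms of $A$ and $\lambda$.
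\begin{enumerate}
\item For $n\le\ell\le An$, the minimum of $\z(S)$ over all blocks $S$ of length $\ell$ over $C_n$ is $\mu_n(\ell)$.
\item For $1\le k\le\lambda^n$, we have
$$\Nk_k(C_n)=\max\{\ell\ge n:\mu_n(\ell)\le k\}.$$
\end{enumerate}
\end{thm}

For large $n$, the first values are
$$
\Nk_k(C_n)=
\begin{cases}
n & \text{if } 1\le k\le n-2,\\
n+1 & \text{if } n-1\le k\le n,\\
n+2 & \text{if } n+1\le k<\binom{n+2}{2},\\
n+3 & \text{if } \binom{n+2}{2}\le k<(n+1)(n+2).
\end{cases}
$$
All four rows of the table are needed. Row (ii) is best for small even $j$. For small odd $j\ge3$, row (iii) is best when $a=1$ and row (iv) is best when $a\ge2$. Row (i) takes over once $j$ passes approximately $e\sqrt{an}$.

Our second theorem is the structural statement behind Theorem~\ref{thm:main}. It concerns a family of blocks, one for each $n$ in an infinite set, and all asymptotic notation refers to $n\to\infty$ in this set.

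\begin{thm}
\label{thm:structure}
Fix an integer $a\ge1$ and a number $\beta\in[0,1]$. Let $S$ be a block over $C_n$ of length $\ell=an+j$, where $1\le j\le n$ and $j/n\to\beta$. Suppose that
$$\z(S)\le Q:=\frac{\ell!}{n!^{\,a}\,j!}.$$
Then, after applying an automorphism of $C_n$, we can write
$$S=1^m\cdot(-c_1)\cdots(-c_p)\cdot x_1\cdots x_q$$
with integers $c_i\ge1$ and $2\le x_i\le n-1$ such that
$$m=\ell-o(n),\qquad \sum_i c_i=o(n),\qquad
\sum_i x_i=\begin{cases}o(n)&\text{if }\beta=0,\\ (1-\beta)n+o(n)&\text{if }\beta>0.\end{cases}$$
\end{thm}

We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:structure}}
\label{sec:structure}

The plan is to find many zero-sum subsequences of $S$ of length close to $n$, and to show that most of them are almost constant. To pass from zero-sum subsequences to factorizations, we need to know that no factorization has many atoms. The first paragraph of the next proof is the classical pigeonhole argument for blocks with unique factorization; see \cite{N, NS}.

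\begin{lem}
\label{lem:atoms}
If a block $S$ over $C_n$ has a factorization into $t$ atoms, then
$$\z(S)\ge R^{(t-R\log_2n)/2}$$
for every integer $R\ge2$.
\end{lem}

\begin{proof}
We first show that the union of $s>\log_2n$ disjoint atoms $V_1,\dots,V_s$ has a second factorization. Choose a term $v_i$ of each $V_i$. Since $2^s>n$, there are disjoint sets $I,I'\subseteq\{1,\dots,s\}$, not both empty, with $\sum_{i\in I}v_i=\sum_{i\in I'}v_i$. Take the terms $v_i$ for $i\in I$, together with all terms of $V_i$ other than $v_i$ for $i\in I'$. This subsequence is zero-sum. It is not a union of some of the $V_i$, because each $V_i$ has at least two terms. Factoring it and its complement gives a second factorization.

Now let $U_1,\dots,U_t$ be the given factorization, and color these atoms with $R$ colors. For each color, choose a factorization of the union of the atoms of that color which uses as few of the $U_i$ as possible. By the previous paragraph it uses at most $\log_2n$ of them. Together these choices give a factorization $\Phi$ of $S$.

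Form a graph on $\{1,\dots,t\}$ by joining $i\ne i'$ whenever an atom of $\Phi$ meets both $U_i$ and $U_{i'}$. If $i$ is isolated, then $U_i$ is a union of atoms of $\Phi$, and so belongs to $\Phi$. Hence there are at most $R\log_2n$ isolated vertices, and at most $(t+R\log_2n)/2$ components. The graph depends only on $\Phi$, and the coloring is constant on each component. Therefore each $\Phi$ arises from at most $R^{(t+R\log_2n)/2}$ of the $R^t$ colorings.
\end{proof}

The next lemma uses the sign change familiar from proofs of Olson's lower bound \cite{O} for the number of zero-sum subsequences. Let $\zeta(Z)$ denote the number of zero-sum subsequences of $Z$, including the empty one.

\begin{lem}
\label{lem:constant}
Let $Z$ be a sequence over $C_n$, where $n\ge2$, and suppose that $d=|Z|-\log_2\zeta(Z)$ is at least $3n/4$. Then there is a generator $g$ of $C_n$ such that at least $2d-n$ terms of $Z$ lie in $\{g,-g\}$.
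\end{lem}

\begin{proof}
Start with the family of all zero-sum subsequences of $Z$. While the family has at least two members, choose an index on which two members differ, split the family according to this index, and keep the smaller class. After at most $\log_2\zeta(Z)$ steps a single member $Y$ remains.

Delete the chosen indices from $Z$, and change the sign of each remaining term that lies in $Y$. The resulting sequence has length at least $d$. It is zero-sum free: if $Y'$ were a nonempty zero-sum subsequence of it, then the symmetric difference of $Y$ and $Y'$ would be a second zero-sum subsequence of $Z$ agreeing with $Y$ on all chosen indices.

By Theorem~\ref{thm:ben}, some $g$ occurs in the new sequence more than $2d-n\ge n/2$ times. The order of $g$ then exceeds $n/2$, so $g$ is a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For a vector $\mathbf s=(s_1,\dots,s_r)$ of nonnegative integers, write
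$$B(\mathbf s)=\frac{(s_1+\cdots+s_r)!}{s_1!\cdots s_r!}.$$

\textit{Step 1.} We record three facts for later use.

Let $\tau$ be the largest number of atoms in a factorization of $S$. Any family of disjoint nonempty zero-sum subsequences of $S$ has at most $\tau$ members. Since $Q\le(a+1)^\ell$, Lemma~\ref{lem:atoms} with $R=\lfloor\sqrt n\rfloor$ gives $\tau=O(n/\log n)$. Every ordered partition of $S$ into $r$ zero-sum parts, with empty parts allowed, is obtained by distributing the atoms of some factorization among the parts. There are at most $r^\tau\z(S)$ ways to do this, which proves the first fact.

\begin{itemize}
\item[(A)] For fixed $r$, there are at most $Qe^{o(n)}$ ordered partitions of $S$ into $r$ zero-sum parts.
\end{itemize}

The second fact concerns multinomial coefficients.

\begin{itemize}
\item[(B)] Fix $r\ge a+1$, and let $n\ge s_1\ge\dots\ge s_r\ge0$ be integers with sum $\ell-o(n)$. Then $B(\mathbf s)\ge Qe^{-o(n)}$. If also $B(\mathbf s)\le Qe^{o(n)}$, then $\mathbf s/n$ tends to the vector $\mathbf v=(1,\dots,1,\beta,0,\dots,0)$, in which $\beta$ is in position $a+1$.
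\end{itemize}

To see this, put $\alpha=a+\beta$ and $H(\xi)=-\sum_i\xi_i\log\xi_i$. Stirling's formula gives
$$\frac{\log B(\mathbf s)}{n}=\alpha\log\alpha+H(\mathbf s/n)+o(1),\qquad \frac{\log Q}{n}=\alpha\log\alpha+H(\mathbf v)+o(1).$$
Every limit point of $\mathbf s/n$ lies in the polytope $\{\xi\in[0,1]^r:\sum_i\xi_i=\alpha\}$, whose vertices are the permutations of $\mathbf v$. The function $H$ is continuous, symmetric and strictly concave. Its minimum on the polytope is therefore attained exactly at the vertices, and (B) follows.

From now on let $r=2a+2$.

\begin{itemize}
\item[(C)] Disjoint subsequences of $S$, each of length at most $n$, can be merged into at most $r$ groups, each of length at most $n$.
\end{itemize}

Indeed, merge two groups as long as the result has length at most $n$. At the end, all groups but at most one have length greater than $n/2$, and their total length is at most $(a+1)n$.

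\textit{Step 2.} We construct many partitions of $S$ into zero-sum parts.

Arrange the terms of $S$ in any of the $\ell!$ orders. From the terms that remain, repeatedly remove a nonempty zero-sum run of at most $n$ terms that are consecutive among the remaining ones. If fewer than $n$ terms remain, remove them all. There are at most $\tau$ removals. By (C) we can merge the runs into $r$ zero-sum parts of length at most $n$, some possibly empty. This colors the positions $1,\dots,\ell$ with $r$ colors.

Suppose that positions $i$ and $i+1$ are removed at different times. Then either $i$ is the last position of its run or $i+1$ is the first position of its run. So the color changes at most $2\tau$ times between adjacent positions. The number of colorings with this property is at most
$$r^{2\tau+1}\sum_{i\le2\tau}\binom{\ell}{i}=e^{o(n)}.$$
One coloring therefore arises from at least $\ell!\,e^{-o(n)}$ orders. Rename the colors so that its class sizes are $s_1\ge\dots\ge s_r$.

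Let $\mathcal P$ be the set of ordered partitions $(Z_1,\dots,Z_r)$ of $S$ into zero-sum parts with $|Z_i|=s_i$. For the fixed coloring, each such partition comes from at most $s_1!\cdots s_r!$ orders. Hence
\begin{equation}
\label{eq:many}
|\mathcal P|\ge B(\mathbf s)e^{-o(n)}.
\end{equation}
By (A) and (B), it follows that $s_1=n-o(n)$ and $|\mathcal P|\ge Qe^{-o(n)}$.

\textit{Step 3.} We show that all but $o(n)$ terms of $S$ are equal to one generator.

A member of $\mathcal P$, together with a zero-sum subsequence of its part $Z_1$, determines an ordered partition of $S$ into $r+1$ zero-sum parts. Different choices give different partitions. By (A),
$$\sum_{(Z_1,\dots,Z_r)\in\mathcal P}\zeta(Z_1)\le Qe^{o(n)}\le|\mathcal P|\,e^{o(n)}.$$
Thus $\zeta(Z_1)\le e^{o(n)}$, with a common bound, for at least half of the members of $\mathcal P$. A given $Z_1$ occurs in at most $B(s_2,\dots,s_r)$ members. By (\ref{eq:many}), at least $\binom{\ell}{s_1}e^{-o(n)}$ subsequences $Z$ of length $s_1$ satisfy this bound on $\zeta(Z)$.

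By Lemma~\ref{lem:constant}, all but $o(n)$ terms of each such $Z$ lie in $\{g,-g\}$ for some generator $g$. There are at most $\tau$ disjoint pairs $g\cdot(-g)$ in $S$, so all but $o(n)$ terms of $Z$ equal a single generator. There are at most $n$ generators, so one of them serves for at least $\binom{\ell}{s_1}e^{-o(n)}$ of the $Z$. After an automorphism we may take it to be $1$.

Let $m$ be the multiplicity of $1$ in $S$. Suppose that $\ell-m\ge\delta n$ for some fixed $\delta>0$ and infinitely many $n$. A uniformly random subsequence of length $s_1$ then contains on average at least $\delta s_1/(a+1)$ terms other than $1$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the probability that it contains fewer than half this many is at most $\exp\bigl(-\delta^2s_1/(2(a+1)^2)\bigr)$. We have just shown that this probability is at least $e^{-o(n)}$, a contradiction. Hence $m=\ell-o(n)$.

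\textit{Step 4.} We describe the remaining terms.

Let $Y_1,Y_2$ be disjoint zero-sum subsequences of $S$, possibly empty, containing $u_1\le n$ and $u_2\le n$ ones. Factor the rest of $S$ and apply (C). This partitions $S$ into $r+2$ zero-sum parts containing $u_1,\dots,u_{r+2}\le n$ ones, where $\sum_i u_i=m$. Permuting the ones produces $B(u_1,\dots,u_{r+2})$ different ordered partitions into zero-sum parts. So (A) and (B) give the following.

\begin{itemize}
\item[(D)] Each of $u_1/n$ and $u_2/n$ is within $o(1)$ of $\{0,\beta,1\}$. If $0<\beta<1$, they are not both $\beta+o(1)$.
\end{itemize}

The error is uniform in $Y_1$ and $Y_2$, since these may be chosen arbitrarily for each $n$.

Let $W$ consist of the terms of $S$ other than $1$. For a subsequence $V$ of $W$, let $c(V)\in\{0,\dots,n-1\}$ be congruent to $-\sigma(V)$. If $c(V)\le m$, then $V\cdot1^{c(V)}$ is a zero-sum subsequence of $S$ and (D) applies. Otherwise $c(V)>m\ge n-o(n)$. In both cases
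\begin{equation}
\label{eq:three}
c(V)/n\ \text{ is within }o(1)\text{ of }\{0,\beta,1\},
\end{equation}
uniformly in $V$. Applied to single terms, this divides $W$ into three kinds: terms $-c$ with $1\le c=o(n)$, terms $x$ with $2\le x=o(n)$, and, only when $0<\beta<1$, terms $x=(1-\beta)n+o(n)$.

Add the terms of the first kind to $V$ one at a time. Then $c(V)/n$ starts near $0$ and increases in steps of size $o(1)$. By (\ref{eq:three}) it stays near $0$, so the integers $c$ have sum $o(n)$. For the terms of the second kind, $c(V)/n$ starts near $1$ and decreases in steps of size $o(1)$, so these terms also have sum $o(n)$. This completes the proof if $\beta\in\{0,1\}$.

Finally, let $0<\beta<1$. Since $2\beta<a+\beta$, there are enough ones to complete two terms of the third kind to disjoint zero-sum subsequences, each containing $\beta n+o(n)$ ones. By (D), there is thus at most one such term. If there were none, then $\sigma(S)$ would be represented by an integer $(a+\beta)n+o(n)$, which is not divisible by $n$. So there is exactly one, and the theorem follows.
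\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

In this section we turn the approximate description in Theorem~\ref{thm:structure} into an exact count. Throughout, $\ell=an+j$ and $h=\lfloor j/2\rfloor$ are as in Definition~\ref{defn:mu}. For a list $\mathbf c=(c_1,\dots,c_p)$ of positive integers with sum $C$, we call $C+p$ the \textit{weight} of $\mathbf c$, and we put
$$f(\mathbf c)=\frac{(an+C)!}{c_1!\cdots c_p!}.$$

\begin{lem}
\label{lem:examples}
In each applicable row of Definition~\ref{defn:mu}, the number listed equals $n!^{\,a}a!\,\z(S)$, where $S$ is the block listed.
\end{lem}

\begin{proof}
The blocks in rows (i)--(iii) have the form $1^{an+C}\cdot(-c_1)\cdots(-c_p)$ with $C=\sum_ic_i<n$. A zero-sum subsequence containing $-c_i$ must contain at least $c_i$ of the first $an+C$ terms. So the only atoms are $1^n$ and $1^{c_i}\cdot(-c_i)$, and $\z(S)=f(\mathbf c)/(n!^{\,a}a!)$. This gives the first three numbers.

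In row (iv) we have $h+1<n$, so the possible atoms are
$$1\cdot(-1),\qquad 2\cdot(-1)^2,\qquad 1^{n-2}\cdot2,\qquad 1^n.$$
Counting separately according to the type of the atom that contains $2$, we get
$$\z(S)=\frac{(an+h-1)!}{(n-2)!\,n!^{\,a-1}(a-1)!}+\binom{h+1}{2}\frac{(an+h-1)!}{n!^{\,a}a!}.$$
This gives the fourth number.
\end{proof}

\begin{lem}
\label{lem:lists}
Every list $\mathbf c$ of weight $j$ satisfies $f(\mathbf c)\ge M_n(\ell)$. If $j$ is odd, so does the list consisting of $h+1$ ones.
\end{lem}

\begin{proof}
Suppose that $\mathbf c$ has weight $j$ and $p$ entries, so that $1\le p\le h$. Since $c!\,c'!\le(c+c'-1)!$ for $c,c'\ge1$, we have
$$f(\mathbf c)\ge f_p:=\frac{(an+j-p)!}{(j-2p+1)!}.$$
The ratio
$$\frac{f_{p+1}}{f_p}=\frac{(j-2p+1)(j-2p)}{an+j-p}$$
decreases with $p$. Hence $f_p\ge\min\{f_1,f_h\}$. Now $f_1$ is the number in row (i), and $f_h$ is the number in row (ii) or (iii).

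The list of $h+1$ ones has $f=(an+h+1)!$. This exceeds the number in row (iii) if $j\ge3$. If $j=1$, it exceeds the number $(an)!\,(n-1)$ in row (iv).
\end{proof}

The positive terms are handled by a double count of cyclic orders, in the manner of Katona \cite{Ka}.

\begin{lem}
\label{lem:cycle}
Let $T$ be a sequence of $L$ integers from $\{1,\dots,n-1\}$ with sum $bn$, where $b\ge1$ is an integer. Suppose that $E=bn-L$ is less than $n$. Then, as a block over $C_n$,
$$\z(T)\ge\frac{(L-1)!}{n!^{\,b-1}\,(b-1)!\,(n-E-1)!}.$$
\end{lem}

\begin{proof}
Call an order of $T$ \textit{good} if $n,2n,\dots,bn$ all occur among its partial sums. Given a cyclic order, lay out the terms as consecutive arcs of the corresponding lengths on the circle $\Z/bn\Z$. Exactly $E$ points of the circle are not endpoints of arcs. So at least $n-E$ of the $n$ cosets of $n\Z/bn\Z$ consist entirely of endpoints. Cutting the circle at any of the $b$ points of such a coset gives a good order. Hence there are at least $(L-1)!\,b(n-E)$ good orders.

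A good order splits $T$ into $b$ parts with integer sum $n$, and each of these parts is an atom. A factorization of this kind, with parts of lengths $s_1,\dots,s_b\le n$, arises from exactly $b!\,s_1!\cdots s_b!$ good orders. Since $\sum_i(n-s_i)=E$, we have
$$\prod_i\frac{n!}{s_i!}\ge n(n-1)\cdots(n-E+1),$$
that is, $s_1!\cdots s_b!\le n!^{\,b-1}(n-E)!$. Dividing gives the stated bound.
\end{proof}

Very long blocks will be shortened by \textit{amalgamation}, which replaces several terms by their sum. This operation is used for cross numbers by He \cite{He} and Kim \cite{Kim}. We need to know its effect on the number of factorizations.

\begin{lem}
\label{lem:amal}
Let $g$ and $g'$ be two terms of a block $S$ with $g+g'\ne0$, and let $S'$ be obtained by replacing them with the single term $g+g'$. Then $\z(S')\le\z(S)$.
\end{lem}

\begin{proof}
Take a factorization of $S'$. The atom containing the new term corresponds to a zero-sum subsequence $U$ of $S$. Factor $U$ in any way and keep the other atoms. This gives a factorization of $S$.

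By the minimality of the original atom, every atom used in $U$ contains $g$ or $g'$. Thus $U$ is the union of the atoms containing $g$ or $g'$, and the factorization of $S'$ can be recovered from that of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
The case $\ell=n$ is settled by the atom $1^n$. For $\ell>n$, Lemma~\ref{lem:examples} shows that the value $\mu_n(\ell)$ is attained.

Suppose that, for infinitely many $n$, there is a block $S$ of length $\ell$ with $n<\ell\le An$ and $\z(S)<\mu_n(\ell)$. Passing to a subfamily, we may assume that $a$ is fixed and that $j/n\to\beta$. Row (i), or row (iv) if $j=1$, shows that $\mu_n(\ell)\le\ell!/(n!^{\,a}j!)$. So Theorem~\ref{thm:structure} applies, and we write $S$ as in that theorem. We will show that $\z(S)\ge\mu_n(\ell)$ for large $n$.

\textit{Step 1.} We derive a lower bound for $\z(S)$. Put
$$C=\sum_ic_i,\qquad J=C+p,\qquad X=\sum_ix_i,\qquad E=X-q.$$
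Then $J\le2C$ and $X\le2E$. The integer $m+X-C$ is a multiple $bn$ of $n$. By Theorem~\ref{thm:structure}, for large $n$ we have $E<n$, and
$$b=a\ \text{ if }\beta=0,\qquad b=a+1\ \text{ if }\beta>0.$$
Counting terms gives $\ell=m+p+q=bn+J-E$.

Complete each term $-c_i$ to an atom by choosing $c_i$ ones, disjointly for different $i$. The remaining terms are positive integers with sum $bn$, and there are $\ell-J=bn-E$ of them. Lemma~\ref{lem:cycle} yields
\begin{equation}
\label{eq:lower}
\z(S)\ge\frac{m!}{(m-C)!\,c_1!\cdots c_p!}\cdot\frac{(bn-E-1)!}{n!^{\,b-1}\,(b-1)!\,(n-E-1)!}.
\end{equation}

\textit{Step 2.} Suppose that $\beta>0$. Then $n-E=j-J$, and the second factor in (\ref{eq:lower}) equals
$$\frac{1}{n!^{\,a}a!}\cdot\frac{(\ell-1)!}{(j-1)!}\prod_{i=1}^{J}\frac{j-i}{\ell-i}.$$
Let $\gamma=\beta/(2a+2)$. Since $J=o(n)$, the product is at least $\gamma^J\ge\gamma^{2C}$ for large $n$.

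The first factor in (\ref{eq:lower}) is at least $\binom mC$. This is at least $\gamma^{-2C}$ for large $n$: the claim is trivial if $C=0$, and otherwise $\binom mC\ge(m/C)^C$ with $m/C\to\infty$. Hence $n!^{\,a}a!\,\z(S)$ is at least the number in row (i), as required.

\textit{Step 3.} Suppose that $\beta=0$. Then $m=an+C-X$, and the list $\mathbf c=(c_1,\dots,c_p)$ has weight $J=j+E$. In particular $C\ge1$. We can rewrite (\ref{eq:lower}) as
$$n!^{\,a}a!\,\z(S)\ge f(\mathbf c)\prod_{i=0}^{X-1}\frac{an-i}{an+C-i}\prod_{i=1}^{E}\frac{n-i}{an-i}.$$
Since $C$ and $X$ are $o(n)$, the two products are at least $2^{-X}$ and $(2a)^{-E}$ for large $n$. Therefore
\begin{equation}
\label{eq:loss}
n!^{\,a}a!\,\z(S)\ge(8a)^{-E}f(\mathbf c).
\end{equation}

Call a list \textit{terminal} if it has weight $j$, or if it has weight $j+1$ and all its entries are $1$. By Lemma~\ref{lem:lists}, $f\ge M_n(\ell)$ on terminal lists.

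Starting from $\mathbf c$, repeat the following operation until the list is terminal: decrease a largest entry by $1$, and delete it if it becomes $0$. The operation lowers the weight by $2$ if all entries are $1$, and by $1$ otherwise. So the weight never falls below $j$, and a terminal list is reached after some number $s$ of operations, with $E\le2s+1$. Each operation divides $f$ by at least $n/C$.

If $s\ge1$, then $s\ge E/3$. Since $n/C\to\infty$, we obtain
$$f(\mathbf c)\ge(n/C)^{E/3}M_n(\ell)\ge(8a)^EM_n(\ell)$$
for large $n$, and (\ref{eq:loss}) gives $\z(S)\ge\mu_n(\ell)$. If $s=0$ and $E=0$, then (\ref{eq:loss}) gives this directly. In the remaining case $s=0$ and $E=1$. Then $q=1$, $x_1=2$, and $\mathbf c$ consists of $h+1$ ones. So $S$ is the block in row (iv), and $\z(S)\ge\mu_n(\ell)$ by Lemma~\ref{lem:examples}.

Every case contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
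Every number in Definition~\ref{defn:mu} is at least $(an)!$. Hence
$$\mu_n(an+j)\ge\frac{(an)!}{n!^{\,a}a!}.$$
The right side increases with $a$, and for fixed $a$ it equals $a^{an}e^{o(n)}$. We can therefore fix an integer $A'\ge2$, depending only on $\lambda$, such that $\mu_n(\ell)>\lambda^n$ for all $\ell\ge A'n$ once $n$ is large. By Part 1 with $A'$ in place of $A$, it remains only to show that every block $S$ with $|S|\ge A'n$ has $\z(S)>\lambda^n$.

As long as the length exceeds $A'n$ and there are two terms with nonzero sum, amalgamate them. By Lemma~\ref{lem:amal}, this never increases the number of factorizations. If we reach length $A'n$, then Part 1 gives $\z(S)\ge\mu_n(A'n)>\lambda^n$.

Otherwise we reach a longer block in which any two terms have sum zero. All its terms then equal $n/2$, and its length is an even number $2t>2n$. It has $(2t-1)(2t-3)\cdots1\ge t!>\lambda^n$ factorizations when $n$ is large. This completes the proof.
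\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} does not settle all of Problem~\ref{prob:main}. We have not computed how large $n$ must be, and the theorem says nothing about noncyclic groups or about values of $k$ that are superexponential in $n$.

Some restriction on $k$ is necessary for our formula. Fix an even $n\ge6$ and let $\ell\to\infty$ through even values. The block $(n/2)^\ell$ has $\ell^{\ell/2+o(\ell)}$ factorizations, whereas $\mu_n(\ell)=\ell^{(1-1/n)\ell+o(\ell)}$. So for very long blocks the subgroups of $C_n$ matter, although they play no role in the range of Theorem~\ref{thm:main}. It would be interesting to know how quickly $A$ may grow with $n$ in Part 1.

Lemmas~\ref{lem:atoms} and~\ref{lem:amal} hold, with the same proofs, over every abelian group of order $n$. Since $\Nk_1(G)$ is known in rank two \cite{GPZ}, the groups $C_n\oplus C_n$ are a natural next case.

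\end{document}
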